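\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\cs}{\mathbb C}
\newcommand{\qs}{\mathbb Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hE}{\hat E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

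\begin{document}

\title[A shuffle theorem for Tamari intervals]
{Tamari lattices and the operator $\nabla$:\\
a shuffle theorem and a module for intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $m$-Tamari lattice is an order on the lattice paths from $(0,0)$ to $(mn,n)$ that stay above the line $\{x=my\}$. It has $(m+1)^n(mn+1)^{n-2}$ labelled intervals. Bergeron and Pr\'eville-Ratelle weighted these intervals by the length of a longest chain and by the statistic dinv, and conjectured that the resulting series describes diagonal coinvariants in three sets of variables. This predicts that the two statistics have a symmetric joint distribution and, more strongly, that the series is the character of a representation of $\GL_2\times\Sn_n$.

We prove both predictions, for all $m$ and $n$. We first express the series as a quotient of two values of the Macdonald eigenoperator $\nabla^m$. The term of lowest degree in this identity is the shuffle theorem. We then construct the representation by generators and relations. It is a local cohomology module of an ideal of diagonals in only \emph{two} sets of variables.

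We do not prove the original conjecture. We show that it gives an upper bound for the trivariate harmonics generated by the Vandermonde determinant, which thus span a space of dimension at most $2^n(n+1)^{n-2}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Fix an integer $m\ge1$. A path from $(0,0)$ to $(mn,n)$ with unit north and east steps is an \emph{$m$-ballot path of size $n$} if it stays weakly above the line $\{x=my\}$. Its \emph{returns} are its vertices on this line, the origin excepted. Bergeron ordered these paths as follows.

\begin{Definition}
Suppose that an east step of $P$ is followed by a north step. Take the shortest factor of $P$ that starts with this north step and is a translate of an $m$-ballot path, and move the east step to the end of this factor. The resulting path \emph{covers} $P$. The order generated by these relations is the \emph{$m$-Tamari lattice} $\cT_n^{(m)}$.
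\end{Definition}

The motivation for this order is algebraic. Let $\Sn_n$ act on $R=\cs[x_i,y_i,z_i: 1\le i\le n]$ by permuting indices. Let $\cA$ be the ideal generated by the alternating polynomials, and $\fn$ the ideal generated by the invariants with no constant term. The space of \emph{higher trivariate diagonal coinvariants} is
$$
\DR_{3,n}^{(m)}=\sgn^{m-1}\otimes\,\cA^{m-1}/\fn\cA^{m-1}.
$$
Extending observations made by Haiman for $m=1$~\cite{H94}, Bergeron and Pr\'eville-Ratelle conjectured that this space is described by the intervals of $\cT_n^{(m)}$~\cite{BPR}. The counting formulas that they predicted are now theorems. Intervals were counted in~\cite{Chapoton,BFP}. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle proved that the number of \emph{labelled} intervals is
\begin{equation}\label{number}
(m+1)^n(mn+1)^{n-2}
\end{equation}
and then determined the character of $\Sn_n$ acting on them~\cite{BCP,BCP2}.

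The full conjecture is graded, and involves two statistics. The first one, $\dist(P,Q)$, is the length of a longest chain from $P$ to $Q$. To define the second, let $a_i$ be the horizontal distance from the starting point of the $i$th north step of $Q$ to the line $\{x=my\}$. A \emph{labelling} of $Q$ is a sequence $\kappa=(\kappa_1,\dots,\kappa_n)$ of positive integers such that $\kappa_i<\kappa_{i+1}$ whenever the north steps $i$ and $i+1$ are consecutive. The labelled intervals counted by~\eqref{number} are the triples $(P,Q,\kappa)$ with $P\le Q$ in which $\kappa$ is a permutation. As in~\cite{HHLRU}, let $\dinv(Q,\kappa)$ be the number of triples $(i,j,d)$, with $i<j$ and $0\le d<m$, such that $e=a_i-a_j+d$ satisfies
\begin{equation}\label{dinv}
0<e<m,\quad\text{or}\quad (e=0\text{ and }\kappa_i<\kappa_j),\quad\text{or}\quad (e=m\text{ and }\kappa_i>\kappa_j).
\end{equation}
With an alphabet $U=(u_1,u_2,\dots)$, define
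$$
L_Q=\sum_\kappa t^{\dinv(Q,\kappa)}u_{\kappa_1}\cdots u_{\kappa_n},
\qquad
F_n^{(m)}=\sum_{P\le Q\text{ in }\cT_n^{(m)}}q^{\dist(P,Q)}L_Q .
$$
These are symmetric functions of $U$. Conjecture~1 of~\cite{BPR}, which is written there with quasi-symmetric functions, states that $F_n^{(m)}$ is the Frobenius series of $\DR_{3,n}^{(m)}$, where $q$ and $t$ record the degrees in two of the three sets of variables. It is the analogue, for three sets of variables, of the shuffle conjecture~\cite{HHLRU}, proved by Carlsson and Mellit for $m=1$~\cite{CM} and by Mellit in general~\cite{Mellit}.

The conjecture implies that $F_n^{(m)}$ is symmetric in $q$ and $t$, which is surprising since dinv does not even depend on $P$. It also implies that $F_n^{(m)}$ is a character of $\GL_2\times\Sn_n$. To our knowledge, neither property had been proved, even for $m=1$. The statistic dist alone is well understood: it obeys a functional equation~\cite[Section~5]{BCP}, and it has simple descriptions~\cite{Pons,stable}. The joint distribution has been determined for unlabelled paths whose boundary is a triangular partition with two rows, which covers the case $n=3$~\cite{LMP}. On the algebraic side, Ercan has recently shown that the polygraph theorem, on which Haiman's treatment of two sets of variables rests, is false for three sets~\cite{Ercan}.

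In this paper we compute $F_n^{(m)}$, and we exhibit a module of which it is the character. Let $\nabla$ be the operator of~\cite{BGHT}, which acts on modified Macdonald polynomials by
$$
\nabla\tilde H_\mu=\chi_\mu\tilde H_\mu,\qquad \chi_\mu=\prod_{r\ge1}\prod_{s=1}^{\mu_r}q^{s-1}t^{r-1}.
$$
Let
$$
E=\exp\Big(\sum_{k\ge1}\frac{p_k}{k(1-q^k)(1-t^k)}\Big).
$$
Denote by $F_{n,c}^{(m)}$ the part of $F_n^{(m)}$ that comes from intervals whose lower path has $c$ returns.

\begin{Theorem}\label{thm:main}
For $m\ge1$ and $c\ge0$,
\begin{equation}\label{main}
\sum_{n\ge c}(-1)^{n-c}F_{n,c}^{(m)}=\frac{\nabla^m(e_cE)}{\nabla^mE}.
\end{equation}
In particular, $F_{n,c}^{(m)}$ and $F_n^{(m)}$ are symmetric in $q$ and $t$.
\end{Theorem}

The second statement follows from the first, since exchanging $q$ and $t$ sends $\tilde H_\mu$ to $\tilde H_{\mu'}$. The term of lowest degree in~\eqref{main} is $F_{c,c}^{(m)}=\nabla^me_c$. Here $P$ is the minimum of the lattice and $\dist(P,Q)$ is the area $\sum a_i$, so this is the shuffle theorem. Our proof does not assume it.

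We now describe the module. Let $S=\cs[x_i,y_i:1\le i\le n]$, let $\fm$ be its homogeneous maximal ideal, and put
$$
\fp_i=(x_i,y_i),\qquad \fp_{i,j}=(x_i-x_j,y_i-y_j).
$$
Let $M_n^{(m)}$ be the $S$-module with generators $[\sigma]$ of degree $0$, for $\sigma\in\Sn_n$, and relations
\begin{equation}\label{relations}
\fp_{\sigma(1)}\,[\sigma]=0,\qquad
\fp_{\sigma(r),\sigma(r+1)}^{\,m}\big([\sigma]-[\sigma s_r]\big)=0\quad(1\le r<n),
\end{equation}
where $s_r$ is the transposition $(r,r+1)$. The group $\GL_2$ acts on the pairs $(x_i,y_i)$, and $w\in\Sn_n$ sends $f[\sigma]$ to $\sgn(w)^{m-1}w(f)[w\sigma]$.

\begin{Theorem}\label{thm:module}
The bigraded Frobenius series of $M_n^{(m)}$ is $F_n^{(m)}$. Hence $M_n^{(m)}$ has dimension $(m+1)^n(mn+1)^{n-2}$, and $F_n^{(m)}$ is a combination of the products of Schur functions $s_\lambda(q,t)s_\mu(U)$ with non-negative integer coefficients. Moreover, $M_n^{(m)}$ is a local cohomology module:
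$$
M_n^{(m)}\simeq\sgn^m\otimes\, H^n_\fm\Big(\bigcap_i\fp_i\cap\bigcap_{i<j}\fp_{i,j}^{\,m}\Big).
$$
\end{Theorem}

For instance, writing $\bar s_\lambda=s_\lambda(q,t)$, the $32$ labelled intervals of $\cT_3^{(1)}$ give
$$
F_3^{(1)}=s_3+(2+2\bar s_1+\bar s_2)\,s_{21}+(1+2\bar s_1+\bar s_2+\bar s_{11}+\bar s_3)\,s_{111}.
$$

Our last result links $M_n^{(m)}$ to three sets of variables. By a \emph{curve} we mean a polynomial map $\gamma:\cs\to\cs^3$ with $\gamma(0)=0$. For $f\in R$, let $\gamma^*f=f(\gamma(x_1),\dots,\gamma(x_n))$. Let $\Delta=\prod_{i<j}(x_i-x_j)$, and let $\fn_1$ be the ideal of $\cs[x_1,\dots,x_n]$ generated by the symmetric polynomials with no constant term. Put
$$
\cK=\{f\in\cA^{m-1}:\ \gamma^*f\in\Delta^{m-1}\fn_1\text{ for every curve }\gamma\}.
$$
We call $\sgn^{m-1}\otimes\,\cA^{m-1}/\cK$ the \emph{curvilinear quotient} of $\DR_{3,n}^{(m)}$. It is the part of this space that can be detected in a single set of variables. Let also $\mathcal V_n$ be the smallest subspace of $R$ that contains $\Delta$ and is closed under partial derivatives and under the polarization operators $\sum_i\xi_i\,\partial_{\eta_i}^{\,j}$, for $\xi,\eta\in\{x,y,z\}$ and $j\ge1$. With two sets of variables, the corresponding space is the whole space of diagonal harmonics~\cite[Theorem~4.2]{H02}.

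\begin{Theorem}\label{thm:three}
As a representation of $\GL_2\times\Sn_n$, the curvilinear quotient of $\DR_{3,n}^{(m)}$ is isomorphic to a subrepresentation of $M_n^{(m)}$, and $\mathcal V_n$ is isomorphic to a subrepresentation of $M_n^{(1)}$. In particular,
$$
\dim\mathcal V_n\le2^n(n+1)^{n-2}.
$$
\end{Theorem}

Let us say where the methods come from. The proof of Theorem~\ref{thm:main} follows the strategy of Carlsson and Mellit~\cite{CM,Mellit}: one extends $\nabla$ to non-symmetric functions, and builds paths by applying one operator at a time. We use Cherednik's operators in finitely many variables instead of their Dyck path algebra. The link between the two settings is studied in~\cite{IonWu,BHMPS}, and the link between affine Hecke algebras and colourings in~\cite{Hikita}. The new point is that, when everything is multiplied by $E$, the recursion that builds a path $Q$ builds all the paths $P\le Q$ along with it. Theorem~\ref{thm:module} comes from a cobar complex whose Euler characteristic is the quotient in~\eqref{main}, summed over $c$ with signs. This is a form of Koszul duality, comparable to the one used for quivers in~\cite{DFR}. The exactness of the complex follows from Haiman's theorems in two sets of variables.

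\medskip
The paper is organized as follows. In Section~\ref{sec:rec} we encode intervals by decorated forests and read both statistics on them. Section~\ref{sec:m1} introduces the operators and proves Theorem~\ref{thm:main} for $m=1$. Section~\ref{sec:general} treats all values of $m$. Theorems~\ref{thm:module} and~\ref{thm:three} are proved in Sections~\ref{sec:module} and~\ref{sec:three}.

\medskip
We end with some notation. Symmetric functions have coefficients in $\qs(q,t)$, and may be infinite sums of homogeneous terms. We write $p_k$ and $e_k$ for the power sums and the elementary functions. A \emph{composition} $\beta$ is a finite, possibly empty, sequence of positive integers. Its sum is $|\beta|$, and $\beta\models b$ means $|\beta|=b$. In a sum over $\beta$, the letter $\ell$ always denotes the length of $\beta$. We write $u^\beta=u_1^{\beta_1}\cdots u_\ell^{\beta_\ell}$. For sequences, $\alpha\beta$ is the concatenation, and $\alpha'$ is $\alpha$ with its first entry removed.

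%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A recursive description of intervals}\label{sec:rec}

\subsection{Intervals as decorated forests}

Replace each north step of an $m$-ballot path by a \emph{block} of $m$ up steps, and each east step by a down step. This gives a Dyck path, and identifies $\cT_n^{(m)}$ with an upper set of the ordinary Tamari lattice of size $mn$~\cite[Proposition~4]{BFP}. In particular, chains between two given elements are the same in both lattices.

A Dyck path $P$ is the contour of a plane forest, which we also call $P$. Its vertices are the up steps, numbered $1,2,\dots$ from left to right. Its trees correspond to the returns. Roots have depth $0$; we regard them as siblings, and say that their parent is $0$. The set $P(v)$ formed by $v$ and its descendants is an interval of integers with minimum $v$. A covering relation detaches a vertex, together with its subtree, and makes it the last child of its previous sibling. Moreover, by~\cite[Proposition~5]{BFP},
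\begin{equation}\label{criterion}
P\le Q\quad\Longleftrightarrow\quad P(v)\subseteq Q(v)\ \text{ for all }v.
\end{equation}

The $m$ vertices of a block are given \emph{types} $0,1,\dots,m-1$, in this order. In the forest $Q$, the vertex of type $\tau$ in block $i$ has depth $a_i+\tau$. The typed forests that occur are characterized by the following rule: a vertex of type $\tau<m-1$ has a first child, of type $\tau+1$, and every vertex that is not such a child has type $0$. We call them \emph{$m$-forests}.

Put $\epsilon(v)=1$ if $v$ has type $m-1$, and $\epsilon(v)=0$ otherwise. A \emph{decoration} of an $m$-forest is an integer function $\alpha$ on its vertices such that
\begin{equation}\label{deco}
1\le\alpha(v)\le\epsilon(v)+\sum_{w\text{ child of }v}\alpha(w).
\end{equation}
The next proposition restates the decomposition used in~\cite{BFP,BCP}. Equivalent descriptions of dist appear in~\cite{Pons,stable}. We include a proof for completeness.

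\begin{Proposition}\label{prop:deco}
Let $Q\in\cT_n^{(m)}$. The elements $P\le Q$ of $\cT_n^{(m)}$ are in bijection with the decorations $\alpha$ of $Q$. The number of returns of $P$ is the sum of $\alpha$ over the roots of $Q$, and
$$
\dist(P,Q)=\sum_v(\alpha(v)-1).
$$
\end{Proposition}

\begin{proof}
Let $P|_v$ be the forest induced by $P$ on $Q(v)$, and let $\alpha(v)$ be its number of trees. By~\eqref{criterion}, the Dyck paths $P\le Q$ are built from the leaves of $Q$ to its roots as follows. To obtain $P|_v$, concatenate the forests $P|_w$, for $w$ a child of $v$ in $Q$, and graft the first $j$ trees onto $v$. Any $j$ between $0$ and $\sum_w\alpha(w)$ is allowed, and $\alpha(v)=1+\sum_w\alpha(w)-j$. Finally, $P$ is the concatenation of the forests $P|_v$ over the roots $v$ of $Q$. It is an $m$-forest if and only if $j\ge1$ whenever $\epsilon(v)=0$. This gives the bijection and the number of returns.

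Let $\delta(P)=\sum_v(\alpha(v)-1)$. It counts the pairs $(v,w)$ such that $v$ is a strict ancestor of $w$ in $Q$, while the parent of $w$ in $P$ is smaller than $v$. Clearly $\delta(Q)=0$. Consider a cover $P<P^+\le Q$, in which the parent of $w$ changes from $p$ to the previous sibling $v$ of $w$. No pair is created. The pairs that are lost are the $(v_0,w)$ such that $v_0$ is an ancestor of $w$ in $Q$ and $p<v_0\le v$. The pair $(v,w)$ is one of them, as $w\in P^+(v)\subseteq Q(v)$. Hence $\dist(P,Q)\le\delta(P)$.

It remains to find, when $P<Q$, a cover below $Q$ that loses only one pair. Let $v$ be minimal such that $P(v)\ne Q(v)$, let $p$ be its parent in $P$, and let $w=1+\max P(v)$. Then $w\in Q(v)$. If $p>0$, then $w\in Q(p)=P(p)$. Thus, in all cases, $w$ is the next sibling of $v$ in $P$. The corresponding cover satisfies $P^+\le Q$, because $P(w)\subseteq Q(w)\subseteq Q(v)$. By minimality of $v$, an ancestor $v_0<v$ of $w$ in $Q$ is also an ancestor of $w$ in $P$, so that $v_0\le p$. Therefore only $(v,w)$ is lost.
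\end{proof}

\subsection{From the exploration of a forest to the statistic dinv}\label{sec:explore}

We explore an $m$-forest $Q$ breadth first. We begin by putting the roots in a queue, from left to right. At each \emph{step}, we remove the head of the queue, and then append its children from left to right. The vertices are thus removed by increasing depth, and from left to right for a given depth.

A block is \emph{born} when its vertex of type $0$ enters the queue. It \emph{dies} when its vertex of type $m-1$ is removed. Between two steps, the queue holds exactly one vertex of each living block. Block $i$ is \emph{older} than block $j$ if it is born first, that is, if $(a_i,i)<(a_j,j)$ in lexicographic order. Blocks die in the order of their births. The sequence of births and deaths is the \emph{history} of $Q$.

The north steps $i$ and $i+1$ are consecutive if and only if the last vertex of block $i$ has a child. We then call $(i,i+1)$ a \emph{corner}. In this case the death of block $i$ is immediately followed by the birth of block $i+1$.

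Consider any sequence of births and deaths in which blocks die in the order of their births. Its \emph{overlap graph} $\Gamma$ joins two blocks if they are alive at the same time. Given a colouring $\kappa$ of the blocks by positive integers, let $\asc(\Gamma,\kappa)$ be the number of edges whose older end has a strictly smaller colour than the other end.

Let $\Gamma_Q$ be the overlap graph of the history of $Q$. Let $b(Q)$ be the sum, over all steps, of the number of entries of the queue whose type exceeds that of the head. Note that $b(Q)=0$ when $m=1$.

\begin{Lemma}\label{lem:dinv}
For every labelling $\kappa$ of $Q$, we have $\dinv(Q,\kappa)=b(Q)+\asc(\Gamma_Q,\kappa)$.
\end{Lemma}

\begin{proof}
Let block $i$ be older than block $j$, and put $g=a_i-a_j+m-1+\one_{j<i}$. Then $g\le m-1$. We show that this pair contributes $g+\one_{\kappa_i<\kappa_j}$ to both sides if $g\ge0$, and nothing otherwise.

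If $i<j$, the number $e$ of~\eqref{dinv} ranges from $a_i-a_j\le0$ to $g$. If $j<i$, the triples are the $(j,i,d)$, and $e$ ranges from $m-g\ge1$ to $2m-1-g\ge m$. In both cases the claim holds for dinv.

Suppose that the head of the queue has depth $h$. Any other entry either has depth $h$ and a larger block number, or has depth $h+1$ and a smaller block number. In both cases, its type exceeds that of the head exactly when its block is older. Now block $i$ is still alive when the vertex of type $\tau$ of block $j$ is at the head if and only if $(a_j+\tau,j)<(a_i+m-1,i)$, that is, $\tau<g$. So the pair contributes $\max(g,0)$ to $b(Q)$.

Finally, block $j$ is born before block $i$ dies if and only if $a_j\le a_i+m-1$, or $a_j=a_i+m$ and $j<i$. Thus $\{i,j\}$ is an edge of $\Gamma_Q$ exactly when $g\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principle of the proof, and the case $m=1$}\label{sec:m1}

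\subsection{Principle of the proof}

Fix $N\ge2$, and let $\cP=\qs(q,t)[u_1,\dots,u_N]$. Let $\theta$ be the ring morphism from symmetric functions to $\cP$ given by
$$
\theta(p_k)=(t^k-1)(u_1^k+\cdots+u_N^k).
$$
It is injective in degrees less than $N$. As $N$ is arbitrary, it suffices to prove that
\begin{equation}\label{goal}
\theta\big(\nabla^m((-1)^ce_cE)\big)=\sum_{n}\ \sum_{P\le Q}q^{\dist(P,Q)}\,(-1)^n\theta(L_Q)\ \theta(\nabla^mE)
\end{equation}
modulo terms of degree at least $N$, where $P$ has size $n$ and $c$ returns. All our operators preserve or raise the degree, and we extend them to power series. \emph{In this section and the next, identities between series are understood modulo terms of degree at least $N$.} In particular, we drop all terms that involve $u^\alpha$ for a composition $\alpha$ of length at least $N$.

We will extend $\nabla$ to all of $\cP$, and attach a series to each possible content of the queue. These series satisfy a linear recursion that performs one step of the exploration of a decorated forest. The left-hand side of~\eqref{goal} is a sum over the initial queues, and the empty queue gives $\theta(\nabla^mE)$. The operators produced along the way give the factor $\theta(L_Q)$.

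\subsection{The operators}

Let $s_i$ exchange $u_i$ and $u_{i+1}$. Define operators on $\cP$ by
$$
T_i=t+\frac{u_i-tu_{i+1}}{u_i-u_{i+1}}(s_i-1)\quad(1\le i<N),\qquad
\pi f=f(qu_N,u_1,\dots,u_{N-1}).
$$
The $T_i$ satisfy the braid relations, and
\begin{gather*}
(T_i-t)(T_i+1)=0,\qquad T_iu_{i+1}T_i=tu_i,\\
\pi u_{i+1}=u_i\pi,\qquad\pi u_1=qu_N\pi,\qquad\pi T_{i+1}=T_i\pi,\qquad\pi^2T_1=T_{N-1}\pi^2 .
\end{gather*}
We have $T_if=tf$ if and only if $s_if=f$, and in this case $T_i$ commutes with multiplication by $f$. The Cherednik operators are
$$
Y_i=t^{i-1}\,T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad\text{so that}\qquad Y_{i+1}=t\,T_i^{-1}Y_iT_i^{-1}.
$$
We use the following classical facts~\cite{Cherednik,Macdonald}.
\begin{itemize}
\item The $Y_i$ commute. The operator $T_j$ commutes with $Y_1+\cdots+Y_N$, and with $Y_i$ for $i\ne j,j+1$.
\item We have $\cP=\bigoplus_\mu\cP_\mu$, the sum being over partitions with at most $N$ parts. Here $\cP_\mu$ is spanned by the joint eigenvectors of the $Y_i$ whose eigenvalues are $q^{\mu_1},q^{\mu_2}t,\dots,q^{\mu_N}t^{N-1}$ in some order.
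\item The space $\cP_\mu$ is homogeneous of degree $|\mu|$, and contains the symmetric Macdonald polynomial $P_\mu(u_1,\dots,u_N;q,1/t)$.
\end{itemize}
To check the conventions, note that $Y_1+\cdots+Y_N$ sends a symmetric polynomial $f$ to
$$
\sum_i f(\dots,qu_i,\dots)\prod_{j\ne i}\frac{u_i-tu_j}{u_i-u_j}.
$$

Let $\nabla$ act on $\cP_\mu$ as multiplication by $\chi_\mu$. This operator commutes with all $T_i$ and $Y_i$. By definition of $\tilde H_\mu$, the polynomial $\theta(\tilde H_\mu)$ is a multiple of $P_\mu(u_1,\dots,u_N;q,1/t)$, which is zero if $\mu$ has more than $N$ parts. Hence $\theta\nabla=\nabla\theta$.

We also need
$$
Z_i=qY_i^{-1},\qquad\Phi=u_1\pi^{-1},\qquad\rho=T_1\cdots T_{N-1}u_N .
$$
The operator $\Phi$ is the raising operator of Knop and Sahi~\cite{Knop,Sahi}. For $i\le N-2$, we have $\Phi T_i=T_{i+1}\Phi$ and $\rho T_i=T_{i+1}\rho$. The relation $T_iu_{i+1}=tu_iT_i^{-1}$ gives
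\begin{equation}\label{Tu}
T_j\cdots T_{N-1}u_N=t^{N-j}u_jT_j^{-1}\cdots T_{N-1}^{-1}.
\end{equation}

\begin{Lemma}\label{lem:nabla}
We have $\Phi Z_i=Z_{i+1}\Phi$ for $i<N$, and
$$
\nabla^mZ_1^{m-1}\Phi=\rho\,\nabla^m .
$$
\end{Lemma}

\begin{proof}
The relations above give
$$
\Phi Y_1=u_1T_2\cdots T_{N-1}\pi^{-1}T_{N-1}\pi=u_1T_2\cdots T_{N-1}\pi T_1\pi^{-1}=Y_2\Phi .
$$
By induction, $\Phi Y_i=Y_{i+1}\Phi$ for $i<N$. Also $Y_1\Phi=q\rho$, and $\Phi Y_N=\rho$ by~\eqref{Tu}.

Let $f\in\cP_\mu$ be a joint eigenvector, with $Y_Nf=q^{\mu_r}t^{r-1}f$. Then $\Phi f$ is a joint eigenvector. Up to order it has the same eigenvalues as $f$, except that $q^{\mu_r}t^{r-1}$ is multiplied by $q$. Thus $\Phi f\in\cP_\nu$, where $\nu$ is obtained by adding $1$ to $\mu_r$. As $\chi_\nu=q^{\mu_r}t^{r-1}\chi_\mu$, we conclude that $\nabla\Phi=\Phi Y_N\nabla=Z_1^{-1}\Phi\nabla$. Since $\nabla$ commutes with $Z_1$, this yields $\nabla^mZ_1^{m-1}\Phi=Z_1^{-1}\Phi\nabla^m=\rho\nabla^m$.
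\end{proof}

The operator $\rho$ will represent deaths. Births and corners will be represented by
$$
D_k=(1-t)\sum_{j=k}^NT_{j-1}^{-1}\cdots T_k^{-1}\qquad\text{and}\qquad C_k=\rho\,T_{N-1}^{-1}\cdots T_k^{-1},
$$
where the term $j=k$ is the identity. Moving $\rho$ through the terms $j<N$ of $D_k$ gives, for $k<N$,
\begin{equation}\label{corner}
(1-t)\,C_k=\rho D_k-D_{k+1}\rho .
\end{equation}

Let $\hE=\theta(E)=\exp\big(-\sum_{k}(u_1^k+\cdots+u_N^k)/(k(1-q^k))\big)$. This series is symmetric, and satisfies $\pi\hE=\hE/(1-u_N)$. Hence, for a non-empty composition $\alpha$ and $\epsilon\in\{0,1\}$,
\begin{equation}\label{rotate}
\pi\big(u_1^{-\epsilon}u^\alpha\hE\big)=q^{\alpha_1-\epsilon}\sum_{b\ge\alpha_1-\epsilon}u^{\alpha'}u_N^b\hE .
\end{equation}
The inequality $b\ge\alpha_1-\epsilon$ will become the condition~\eqref{deco}.

\begin{Lemma}\label{lem:expand}
For $c\ge0$,
\begin{equation}\label{start}
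\theta\big((-1)^ce_cE\big)=\sum_{\beta\models c}D_1\cdots D_\ell\big(u^\beta\hE\big).
\end{equation}
If $\alpha$ is a composition of length $k$, with $1\le k<N$, and if $b\ge1$, then
\begin{equation}\label{children}
T_k\cdots T_{N-1}\big(u^{\alpha'}u_N^b\hE\big)=\sum_{\beta\models b}D_{k+1}\cdots D_{k+\ell-1}\big(u^{\alpha'\beta}\hE\big).
\end{equation}
\end{Lemma}

\begin{proof}
With an extra variable $\xi$, put
$$
G_k=\prod_{i>k}\frac{1-t\xi u_i}{1-\xi u_i},\qquad H_k=\frac{\xi u_k}{1-\xi u_k}\,G_k .
$$
A direct computation gives
$$
T_k\Big(\frac{\xi u_{k+1}}{1-\xi u_{k+1}}\Big)=\frac{\xi u_k}{1-\xi u_k}\cdot\frac{1-t\xi u_{k+1}}{1-\xi u_{k+1}},
$$
so that $T_kH_{k+1}=H_k$. Moreover $G_{j-1}-G_j=(1-t)H_j$ and $G_N=1$. Summing over $j>k$, we obtain
$$
G_k=1+D_{k+1}H_{k+1}=1+D_{k+1}\Big(\frac{\xi u_{k+1}}{1-\xi u_{k+1}}\,G_{k+1}\Big).
$$
We iterate this identity, noting that $D_j$ commutes with $\hE$ and with $u_1,\dots,u_{j-1}$. The coefficient of $\xi^c$ in $G_0$ is $\theta((-1)^ce_c)$, which gives~\eqref{start}. The coefficient of $\xi^b$ in $T_k\cdots T_{N-1}H_N=H_k$, multiplied by $u^{\alpha'}\hE$, gives~\eqref{children}.
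\end{proof}

\subsection{The word of a forest}

Let $Q$ be an $m$-forest with $n<N$ blocks. Read its history, and write, from left to right, a factor $\rho$ for each death and a factor $D_k$ for each birth that brings the number of living blocks to $k$. Each corner produces a factor $\rho D_k$; replace it by $C_k$. Let $W_Q$ be the resulting product. It raises the degree by $n$. For instance, when $m=1$, a forest with two isolated roots gives $D_1D_2\rho\rho$, and a root with one child gives $D_1C_1\rho$.

\begin{Proposition}\label{prop:word}
The series $L_Q$ is symmetric in $U$. For every symmetric series $f$ in $u_1,\dots,u_N$,
$$
t^{b(Q)}\,W_Qf=(-1)^n\theta(L_Q)\,f .
$$
\end{Proposition}

We first evaluate words that contain no factor $C_k$.

\begin{Lemma}\label{lem:colour}
Consider a sequence of $n<N$ births and $n$ deaths, in which blocks die in the order of their births. Let $\Gamma$ be its overlap graph, and $W$ the associated word in the $D_k$ and $\rho$. If $f$ is symmetric, then
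$$
Wf=(1-t)^nf\sum_\kappa t^{\asc(\Gamma,\kappa)}u_{\kappa_1}\cdots u_{\kappa_n},
$$
where $\kappa$ runs over the proper colourings of $\Gamma$ with colours in $\{1,\dots,N\}$.
\end{Lemma}

\begin{proof}
For $\sigma\in\Sn_N$, let $\bar T_\sigma$ be the product of the $T_i^{-1}$ along a reduced word of $\sigma$. Say that a series is \emph{$k$-symmetric} if it is symmetric in $u_{k+1},\dots,u_N$.

Since $\rho T_i=T_{i+1}\rho$, the operator $\rho$ sends $(k-1)$-symmetric series to $k$-symmetric ones. If $g$ is $k$-symmetric, then $D_kg$ is proportional to $\sum\bar T_\sigma g$, summed over the permutations of $\{k,\dots,N\}$. For each $i\ge k$ this sum of operators has a left factor $1+T_i^{-1}$, so $D_kg$ is $(k-1)$-symmetric. Consequently, if we cut $W=W'W''$ at a time when $k$ blocks are alive, then $W''f$ is $k$-symmetric.

Let $d=(d_1,\dots,d_k)$ be a list of distinct colours. Let $\sigma_d\in\Sn_N$ be the permutation whose one-line notation is $d$ followed by the unused colours in increasing order, and write $\bar T_d=\bar T_{\sigma_d}$. We claim that
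\begin{align}
\bar T_d\,D_{k+1}&=(1-t)\sum_{e\notin d}\bar T_{(d_1,\dots,d_k,e)},\label{birth}\\
\bar T_d\,\rho\,g&=t^{\#\{i\,:\,d_i>d_1\}}\,u_{d_1}\,\bar T_{d'}\,g\qquad\text{if $g$ is $(k-1)$-symmetric}.\label{death}
\end{align}
The first identity holds because multiplying $\sigma_d$ on the right by $s_{j-1}\cdots s_{k+1}$ moves its $j$th entry to position $k+1$, and lengths add in this product.

For the second, write $\sigma_d=s_{d_1-1}\cdots s_1\,(1\times\sigma)$, where $\sigma\in\Sn_{N-1}$ and $1\times\sigma$ is its shift to $\{2,\dots,N\}$. Lengths add again. By~\eqref{Tu},
$$
\bar T_d\,\rho=T_{d_1-1}^{-1}\cdots T_1^{-1}\,\rho\,\bar T_\sigma
=t^{N-d_1}u_{d_1}T_{d_1}^{-1}\cdots T_{N-1}^{-1}\bar T_\sigma=t^{N-d_1}u_{d_1}\bar T_{\tilde\sigma},
$$
where $\tilde\sigma$ is obtained from $\sigma_d$ by moving its first entry to the end. Let $r$ be the number of unused colours larger than $d_1$. Then $\tilde\sigma$ is the product of $\sigma_{d'}$ by a permutation of $\{k,\dots,N\}$ of length $r$, so $\bar T_{\tilde\sigma}g=t^{-r}\bar T_{d'}g$. As $N-d_1-r=\#\{i:d_i>d_1\}$, this proves~\eqref{death}.

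Now start from $Wf=\bar T_{()}Wf$, and move the factor $\bar T$ to the right using~\eqref{birth} and~\eqref{death}. At any time, $d$ lists the colours of the living blocks, from the oldest to the youngest. A new block receives any colour that no living block has. A dying block of colour $d_1$ contributes $u_{d_1}$, together with a factor $t$ for each younger neighbour of larger colour. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:word}}]
For an overlap graph $\Gamma$, let $L_\Gamma=\sum_\kappa t^{\asc(\Gamma,\kappa)}u_{\kappa_1}\cdots u_{\kappa_n}$, summed over \emph{all} colourings. By~\cite[Section~3]{CM}, this series is symmetric, and the substitution $p_k\mapsto(t^k-1)p_k$ transforms it into $(t-1)^n$ times the same sum restricted to proper colourings. Lemma~\ref{lem:colour} thus reads $Wf=(-1)^n\theta(L_\Gamma)f$.

Expand each factor $C_k$ of $W_Q$ by~\eqref{corner}. Choosing $D_{k+1}\rho$ instead of $\rho D_k$ at a corner $(i,i+1)$ adds the edge $\{i,i+1\}$ to the overlap graph, and changes nothing else. Block $i$ is the older end of this edge. So the corner multiplies the weight of a colouring $\kappa$ by
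$$
\frac{1-t^{\one_{\kappa_i<\kappa_{i+1}}}}{1-t}=\one_{\kappa_i<\kappa_{i+1}} .
$$
The colourings that remain are the labellings of $Q$, with weight $t^{\asc(\Gamma_Q,\kappa)}$. By Lemma~\ref{lem:dinv}, the resulting combination of the series $L_\Gamma$ is $t^{-b(Q)}L_Q$.
\end{proof}

\subsection{The case $m=1$}\label{sec:case1}

For a composition $\alpha$ of length $k<N$, put $V(\alpha)=\nabla(u^\alpha\hE)$. Suppose that $k\ge1$. Since $\Phi\pi=u_1$, Lemma~\ref{lem:nabla} and~\eqref{rotate} give
$$
V(\alpha)=\nabla\Phi\,\pi(u_1^{-1}u^\alpha\hE)=q^{\alpha_1-1}\rho\,\nabla\sum_{b\ge\alpha_1-1}u^{\alpha'}u_N^b\hE .
$$
We transform the terms $b\ge1$ by~\eqref{children}, and move the operators $T_j^{-1}$ and $D_j$ to the left of $\nabla$. With the notation
$$
O_{k,0}=\rho,\qquad O_{k,\ell}=C_kD_{k+1}\cdots D_{k+\ell-1}\quad(\ell\ge1),
$$
we obtain
\begin{equation}\label{rec1}
V(\alpha)=q^{\alpha_1-1}\sum_{|\beta|\ge\alpha_1-1}O_{k,\ell}\,V(\alpha'\beta).
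\end{equation}

This is one step of the exploration of a decorated forest. The entries of the queue have decorations $\alpha_1,\dots,\alpha_k$. The head is removed, and its $\ell$ children, with decorations $\beta_1,\dots,\beta_\ell$, are appended. The condition $|\beta|\ge\alpha_1-1$ is~\eqref{deco}, and $O_{k,\ell}$ is the factor of $W_Q$ written during this step.

By~\eqref{start}, the left-hand side of~\eqref{goal} is $\sum_{\beta\models c}D_1\cdots D_\ell V(\beta)$. This accounts for the births of the roots. Now apply~\eqref{rec1} repeatedly. Each death raises the degree by one, and $V(\alpha)$ has no term of degree less than $k$. So the degree of any term is at least the number of blocks born so far, and after $N$ steps only finished explorations remain. Each decorated forest with $n<N$ blocks, whose root decorations sum to $c$, occurs exactly once. Proposition~\ref{prop:deco} then gives
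$$
\theta\big(\nabla((-1)^ce_cE)\big)=\sum_{P\le Q}q^{\dist(P,Q)}\,W_Q\nabla\hE .
$$
The series $\nabla\hE=\theta(\nabla E)$ is symmetric, so Proposition~\ref{prop:word} turns this into~\eqref{goal}. Theorem~\ref{thm:main} is proved for $m=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quotient formula: the general case}\label{sec:general}

For general $m$, Lemma~\ref{lem:nabla} requires a factor $Z_1^{m-1}$ in front of $\Phi$. A block will collect these $m-1$ factors one at a time, as its vertices pass through the queue.

Let $\tau=(\tau_1,\dots,\tau_k)$ be a sequence of types, with $k<N$. Sort the positions $1,\dots,k$ by decreasing type, breaking ties from left to right, and let $\sigma(i)$ be the rank of position $i$. Let $\lambda_1\ge\cdots\ge\lambda_k$ be the sorted types, and let $T_\sigma$ be the product of the $T_i$ along a reduced word of $\sigma\in\Sn_k$. For a composition $\alpha$ of length $k$, define
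$$
h_\tau=Z_1^{\lambda_1}\cdots Z_k^{\lambda_k}\,T_\sigma,\qquad
V(\tau;\alpha)=\nabla^mh_\tau\big(u^\alpha\hE\big).
$$
Appending zeros to $\tau$ does not change $h_\tau$. Moreover, $h_\tau$ commutes with $T_j$ for $j>k$.

\begin{Proposition}\label{prop:rec}
Let $1\le k<N$, and let $r$ be the number of entries of $\tau$ that exceed $\tau_1$. If $\tau_1<m-1$, then
\begin{equation}\label{recA}
V(\tau;\alpha)=q^{\alpha_1-1}t^r\sum_{|\beta|\ge\alpha_1}D_{k+1}\cdots D_{k+\ell-1}\,V\big((\tau',\tau_1+1,0^{\ell-1});\alpha'\beta\big).
\end{equation}
If $\tau_1=m-1$, then $r=0$ and
\begin{equation}\label{recB}
V(\tau;\alpha)=q^{\alpha_1-1}\sum_{|\beta|\ge\alpha_1-1}O_{k,\ell}\,V\big((\tau',0^\ell);\alpha'\beta\big).
\end{equation}
\end{Proposition}

The proof rests on two identities satisfied by $h_\tau$.

\begin{Lemma}\label{lem:h}
If $\tau_1<m-1$, then $h_\tau Z_1T_1\cdots T_{k-1}=t^r\,h_{(\tau',\tau_1+1)}$. If $\tau_1=m-1$, then $h_\tau\Phi=Z_1^{m-1}\Phi\,h_{\tau'}$.
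\end{Lemma}

\begin{proof}
Let $\sigma_0\in\Sn_{k-1}$ be the permutation associated with $\tau'$. The first position of $\tau$ has rank $r+1$, and so does the last position of $(\tau',\tau_1+1)$. The permutations associated with these two sequences are therefore
$$
s_r\cdots s_1\,(1\times\sigma_0)\qquad\text{and}\qquad s_{r+1}\cdots s_{k-1}\,\sigma_0,
$$
and lengths add in both products. The sorted types differ only in $\lambda_{r+1}$, which increases by one.

The operator $T_{1\times\sigma_0}$ commutes with $Z_1$, and the braid relations give $T_{1\times\sigma_0}T_1\cdots T_{k-1}=T_1\cdots T_{k-1}T_{\sigma_0}$. Since $T_iZ_iT_i=tZ_{i+1}$, we obtain
$$
T_\sigma Z_1T_1\cdots T_{k-1}=T_r\cdots T_1Z_1T_1\cdots T_{k-1}T_{\sigma_0}=t^rZ_{r+1}T_{r+1}\cdots T_{k-1}T_{\sigma_0}.
$$
This is the first identity. If $\tau_1=m-1$, then $h_\tau=Z_1^{m-1}Z_2^{\lambda_2}\cdots Z_k^{\lambda_k}T_{1\times\sigma_0}$. The second identity then follows from $T_{i+1}\Phi=\Phi T_i$ and $Z_{i+1}\Phi=\Phi Z_i$.
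\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:rec}}]
Suppose that $\tau_1<m-1$. By definition of $Z_1$, the identity operator can be written
$$
q^{-1}Z_1Y_1=q^{-1}(Z_1T_1\cdots T_{k-1})\,T_k\cdots T_{N-1}\,\pi .
$$
Insert it to the right of $h_\tau$. By Lemma~\ref{lem:h} and~\eqref{rotate} with $\epsilon=0$,
$$
V(\tau;\alpha)=q^{\alpha_1-1}t^r\,\nabla^mh_{(\tau',\tau_1+1)}\sum_{b\ge\alpha_1}T_k\cdots T_{N-1}\big(u^{\alpha'}u_N^b\hE\big).
$$
Now apply~\eqref{children}. The operators $D_j$ with $j>k$ commute with $\nabla^mh_{(\tau',\tau_1+1)}$, and~\eqref{recA} follows.

Suppose that $\tau_1=m-1$. Lemmas~\ref{lem:h} and~\ref{lem:nabla} give $\nabla^mh_\tau\Phi=\rho\nabla^mh_{\tau'}$. By~\eqref{rotate} with $\epsilon=1$,
$$
V(\tau;\alpha)=\nabla^mh_\tau\Phi\,\pi(u_1^{-1}u^\alpha\hE)=q^{\alpha_1-1}\rho\,\nabla^mh_{\tau'}\sum_{b\ge\alpha_1-1}u^{\alpha'}u_N^b\hE .
$$
The term $b=0$, if present, gives the empty composition in~\eqref{recB}. For $b\ge1$ we use~\eqref{children}. As $\tau'$ has length $k-1$, the operator $\nabla^mh_{\tau'}$ commutes with $T_{N-1}^{-1}\cdots T_k^{-1}$ and with the $D_j$ for $j>k$. This proves~\eqref{recB}.
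\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By~\eqref{start}, the left-hand side of~\eqref{goal} is
$$
\sum_{\beta\models c}D_1\cdots D_\ell\,V(0^\ell;\beta).
$$
Proposition~\ref{prop:rec} performs one step of the exploration of a decorated $m$-forest whose queue has types $\tau$ and decorations $\alpha$. The children of the head receive the types prescribed for an $m$-forest, and all the decorations allowed by~\eqref{deco}. The operator that appears is the factor of $W_Q$ written during this step, and the exponents $r$ add up to $b(Q)$.

As in Section~\ref{sec:case1}, the degree of a term is at least the number of blocks born so far. A block takes $m$ steps, so after $mN$ steps only finished explorations remain. By Proposition~\ref{prop:deco},
$$
\theta\big(\nabla^m((-1)^ce_cE)\big)=\sum_{P\le Q}q^{\dist(P,Q)}\,t^{b(Q)}W_Q\,\nabla^m\hE ,
$$
where $P$ has $c$ returns and size less than $N$. Proposition~\ref{prop:word} now gives~\eqref{goal}.
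\end{proof}

\noindent{\bf Remark.} We only used that $\hE$ is symmetric and that $\pi\hE=\hE\sum_{j\ge0}u_N^j$. Take indeterminates $g_1,g_2,\dots$, put $g_0=1$, and define $\psi_k$ by $\sum_jg_j\xi^j=\exp(\sum_k\psi_k\xi^k/k)$. If we replace $p_k$ by $\psi_kp_k$ in $E$, then $\pi\hE=\hE\sum_jg_ju_N^j$. The same proof shows that~\eqref{main} still holds, provided each interval receives the extra weight $\prod_vg_{j(v)}$. Here $j(v)$ is the slack in the upper bound of~\eqref{deco}, that is, the number of children of type $0$ of $v$ in the forest $P$. So the symmetry in $q$ and $t$ persists when the multiset of these numbers is prescribed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The module}\label{sec:module}

Put $E^\circ=E\sum_{c\ge0}(-1)^ce_c$. Summing~\eqref{main} over $c$ with signs gives
\begin{equation}\label{total}
\sum_{n\ge0}(-1)^nF_n^{(m)}=\frac{\nabla^mE^\circ}{\nabla^mE}.
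\end{equation}
We first interpret the numerator and the denominator, and then the quotient.

\subsection{Two families of ideals}

For $A\subseteq\{1,\dots,n\}$, consider the following ideals of $\cs[x_i,y_i:i\in A]$:
$$
J_A=\bigcap_{i<j\text{ in }A}\fp_{i,j}^{\,m},\qquad I_A=J_A\cap\bigcap_{i\in A}\fp_i .
$$
We write $J_n$ and $I_n$ when $A=\{1,\dots,n\}$.

\begin{Proposition}\label{prop:ideals}
The ideals $J_n$ and $I_n$ are free modules over $\cs[y_1,\dots,y_n]$. Their bigraded Frobenius series satisfy
$$
\sum_n\Frob(\sgn^m\otimes J_n)=\nabla^mE,\qquad\sum_n\Frob(\sgn^m\otimes I_n)=\nabla^mE^\circ .
$$
\end{Proposition}

The statements on $J_n$ are due to Haiman, and those on $I_n$ follow from his results, which we now recall. The \emph{polygraph ring} $R(n,l)$ is the image of the map
$$
S[X_1,Y_1,\dots,X_l,Y_l]\longrightarrow\prod_{\varphi:\{1,\dots,l\}\to\{1,\dots,n\}}S
$$
whose component $\varphi$ substitutes $(x_{\varphi(k)},y_{\varphi(k)})$ for $(X_k,Y_k)$. (In this section $X_k$ and $Y_k$ are variables.) It carries commuting actions of $\Sn_n$ and $\Sn_l$. For a partition $\mu$, put
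$$
B_\mu=\sum_{r}\sum_{s=1}^{\mu_r}q^{s-1}t^{r-1},\qquad
w_\mu=\prod_{\text{cells of }\mu}(1-q^{-\mathrm{arm}}t^{1+\mathrm{leg}})(1-q^{1+\mathrm{arm}}t^{-\mathrm{leg}}).
$$
\begin{itemize}
\item[(H1)] The ideal $J_n$ is the $m$th power of the ideal of $S$ generated by the alternating polynomials~\cite[Corollary~3.8.3]{H01}.
\item[(H2)] The ring $R(n,l)$ is free over $\cs[y_1,\dots,y_n]$~\cite[Theorem~4]{H01}.
\item[(H3)] For $\nu\vdash l$, the multiplicity space in $R(n,l)$ of the irreducible representation $\nu$ of $\Sn_l$ has Frobenius series $\sum_{\mu\vdash n}s_\nu[B_\mu]\tilde H_\mu/w_\mu$, where $s_\nu[B_\mu]$ is $s_\nu$ evaluated at the $n$ monomials of $B_\mu$~\cite[Theorem~2.1 and Section~3]{H02}.
\end{itemize}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:ideals}}]
We allow $m=0$ in this proof. The Frobenius series of the rings $S=\cs[x,y]^{\otimes n}$ add up to $E$. So (H3) with $l=0$ gives $E=\sum_\mu\tilde H_\mu/w_\mu$.

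Take $l=mn$ or $l=mn+1$, and split the first $mn$ indices into $m$ groups of size $n$. Consider the direct summand of $R(n,l)$ formed by the elements that are alternating in each group. The component $\varphi$ of such an element vanishes unless $\varphi$ is bijective on each group. Hence the element is determined by the components for which $\varphi$ is increasing on each group. By (H1), the summand is thus $\sgn^m\otimes J_n$ if $l=mn$. If $l=mn+1$, it is $\sgn^m\otimes G$, where $G$ is the image of
$$
J_n[X,Y]\longrightarrow S^n,\qquad f\longmapsto\big(f|_{(X,Y)=(x_i,y_i)}\big)_{1\le i\le n}.
$$
By (H2), the modules $J_n$ and $G$ are graded and projective, hence free, over $\cs[y_1,\dots,y_n]$. By (H3), and since $e_n[B_\mu]=\chi_\mu$, the two summands have Frobenius series
$$
\sum_{\mu\vdash n}\chi_\mu^m\tilde H_\mu/w_\mu\qquad\text{and}\qquad\sum_{\mu\vdash n}B_\mu\chi_\mu^m\tilde H_\mu/w_\mu .
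$$
This proves the statements on $J_n$.

Let $\tilde I$ be the kernel of $J_n[X,Y]\to G$. In the coordinates $x_i-X$, $y_i-Y$, $X$, $Y$, it is $I_n\otimes\cs[X,Y]$. The sequence $0\to\tilde I\to J_n[X,Y]\to G\to0$ splits over $\cs[y_1,\dots,y_n]$. So $y_1,\dots,y_n$ is a regular sequence on $\tilde I$, and the quotient of $\tilde I$ by this sequence embeds in $(J_n/\sum y_iJ_n)[X,Y]$, on which $Y$ is not a zero divisor. Therefore $\tilde I$ is free over $\cs[y_1,\dots,y_n,Y]$. It follows that the $y_i-Y$ form a regular sequence on $\tilde I$, which means that $I_n$ is free over $\cs[y_1,\dots,y_n]$.

The same exact sequence gives
\begin{equation}\label{FrobI}
\Frob(\sgn^m\otimes I_n)=\sum_{\mu\vdash n}\big(1-(1-q)(1-t)B_\mu\big)\chi_\mu^m\tilde H_\mu/w_\mu .
\end{equation}
This is $\nabla^m$ applied to the case $m=0$. In that case $I_n=(x,y)^{\otimes n}$, and the Frobenius series of these tensor powers add up to $E\exp(-\sum_kp_k/k)=E^\circ$.
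\end{proof}

\subsection{A resolution of $M_n^{(m)}$}

A \emph{splitting of rank $j$} is a sequence $\mathbf A=(A_0,A_1,\dots,A_j)$ of disjoint sets with union $\{1,\dots,n\}$, in which $A_1,\dots,A_j$ are non-empty. The part $A_0$ may be empty. Put
$$
I_{\mathbf A}=I_{A_0}\otimes J_{A_1}\otimes\cdots\otimes J_{A_j}\subseteq S .
$$
This ideal is the intersection of the $\fp_i$ for $i\in A_0$, and of the $\fp_{i,i'}^{\,m}$ for distinct $i,i'$ in the same part.

\emph{Cutting} the part $A_r$ means replacing it by two consecutive parts with union $A_r$, so as to obtain a splitting $\mathbf A^+$ of rank $j+1$. Then $I_{\mathbf A}\subseteq I_{\mathbf A^+}$. Let $\mathcal C^j=\bigoplus I_{\mathbf A}$, summed over the splittings of rank $j$. Define $\mathcal C^j\to\mathcal C^{j+1}$ as the sum of all these inclusions, with sign $(-1)^r$ for a cut of $A_r$. The result of two successive cuts is obtained in exactly two ways, with opposite signs. We thus have a $\GL_2\times\Sn_n$-equivariant complex of $S$-modules
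$$
\mathcal C:\qquad0\to I_n=\mathcal C^0\to\mathcal C^1\to\cdots\to\mathcal C^n\to0 .
$$

\begin{Proposition}\label{prop:exact}
We have $H^j(\mathcal C)=0$ for $j<n$, and $H^n(\mathcal C)\simeq H^n_\fm(I_n)$.
\end{Proposition}

We first show that the cohomology is supported at the origin.

\begin{Lemma}\label{lem:local}
The localization of $\mathcal C$ at any point $(p_1,\dots,p_n)\ne0$ of $(\cs^2)^n$ is exact.
\end{Lemma}

\begin{proof}
Choose $k$ with $p_k\ne0$, and let $K=\{i:p_i=p_k\}$. After localization, $\fp_i$ and $\fp_{i,i'}$ become the unit ideal for all $i\in K$ and $i'\notin K$.

Given a splitting $\mathbf A$, let $K_1$ be the intersection of $K$ with the first part that meets $K$. Let $\mathbf B=(B_0,B_1,\dots)$ be obtained by removing $K_1$ from this part. If the part becomes empty and is not $A_0$, we delete it. Let $\phi(\mathbf A)$ be the number of parts of $\mathbf A$ that meet $K$, plus the number of parts of $\mathbf B$.

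A cut that changes $K_1$ increases the first number, and does not decrease the second. A cut that preserves $K_1$ either cuts a part of $\mathbf B$, and then increases $\phi$, or preserves $\mathbf B$, and then preserves $\phi$. So $\phi$ defines a finite filtration of $\mathcal C$, and the associated graded complex is a direct sum over the pairs $(K_1,\mathbf B)$. It suffices to prove that each summand is exact after localization.

Fix such a pair. Let $B_0,\dots,B_s$ be the longest initial run of parts of $\mathbf B$ that avoid $K$; note that $B_0$ always avoids $K$. The splittings that correspond to $(K_1,\mathbf B)$ are, for $0\le i\le s$:
\begin{itemize}
\item the splitting $\mathbf A_i$ obtained by adding $K_1$ to $B_i$;
\item the splitting $\mathbf A_i^+$ obtained by inserting $K_1$ as a new part just after $B_i$.
\end{itemize}
They all have the same localized ideal. The graded differential sends the summand $\mathbf A_i$ to $\mathbf A_i^+$ and, if $i>0$, to $\mathbf A_{i-1}^+$, with coefficients $\pm1$. Its matrix is square and triangular, with diagonal entries $\pm1$. Hence it is invertible.
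\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:exact}}]
The argument is that of the acyclicity lemma of Peskine and Szpiro. By Proposition~\ref{prop:ideals}, each $I_{\mathbf A}$ is free over $\cs[y_1,\dots,y_n]$, so it has depth at least $n$ at $\fm$. Suppose that $\mathbf A$ has positive rank, and take $i\in A_1$. The ideal $J_{A_1}$ is invariant under translation, so it is extended from the subring generated by the $y$'s and the differences of the $x$'s. Hence $x_i$ prolongs the regular sequence $y_1,\dots,y_n$, and the depth is at least $n+1$. Thus
$$
H^i_\fm(\mathcal C^j)=0\qquad\text{if }i<n,\text{ or if }i=n\text{ and }j\ge1 .
$$
By Lemma~\ref{lem:local}, the cohomology of $\mathcal C$ has finite length, so it coincides with the local hypercohomology of $\mathcal C$ at $\fm$. We therefore have a spectral sequence
$$
H^i_\fm(\mathcal C^j)\Longrightarrow H^{i+j}(\mathcal C).
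$$
It has no term in total degree less than $n$. Its only term in total degree $n$ is $H^n_\fm(\mathcal C^0)$, and all differentials from or to this term vanish.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:module}}]
The splittings of rank $n$ are the $(\emptyset,\{\sigma(1)\},\dots,\{\sigma(n)\})$, for $\sigma\in\Sn_n$. So $\mathcal C^n$ is a free $S$-module, with a basis $(\mathbf e_\sigma)$ permuted by $\Sn_n$. In a splitting of rank $n-1$, either all parts are singletons, or $A_0$ is empty and one part has two elements. The image of $\mathcal C^{n-1}$ is thus the sum of the submodules
$$
\fp_{\sigma(1)}\,\mathbf e_\sigma\qquad\text{and}\qquad\fp_{\sigma(r),\sigma(r+1)}^{\,m}(\mathbf e_\sigma+\mathbf e_{\sigma s_r}).
$$
Setting $[\sigma]=\sgn(\sigma)\mathbf e_\sigma$, we recognize~\eqref{relations}. Hence $M_n^{(m)}\simeq\sgn^m\otimes H^n(\mathcal C)$, and Proposition~\ref{prop:exact} gives the description by local cohomology.

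Induction from a Young subgroup multiplies Frobenius series. By Proposition~\ref{prop:ideals}, the Frobenius series of $\sgn^m\otimes\,\mathcal C^j$ is therefore the term of degree $n$ in $(\nabla^mE^\circ)(\nabla^mE-1)^j$. Take the alternating sum over $j$, and use Proposition~\ref{prop:exact}. We find that $(-1)^n\Frob(M_n^{(m)})$ is the term of degree $n$ in $\nabla^mE^\circ/\nabla^mE$, which is $(-1)^nF_n^{(m)}$ by~\eqref{total}.

The dimension is the coefficient of $u_1\cdots u_n$ in $F_n^{(m)}$ at $q=t=1$. It equals~\eqref{number} by~\cite{BCP}. Finally, $M_n^{(m)}$ is a polynomial representation of $\GL_2$, which gives the positivity.
\end{proof}

\noindent{\bf Remark.} The formula is especially simple for unlabelled intervals. Let $\dinv(Q)$ count the triples $(i,j,d)$ of~\eqref{dinv} with $0\le e\le m$. The coefficient of the Schur function $e_n$ is $t^{\dinv(Q)}$ in $L_Q$~\cite{HHLRU}, and $\chi_\mu$ in $\tilde H_\mu$. Extracting this coefficient is a ring morphism, so~\eqref{total} and~\eqref{FrobI} give
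$$
\sum_{n\ge0}(-\xi)^n\sum_{P\le Q\text{ in }\cT_n^{(m)}}q^{\dist(P,Q)}t^{\dinv(Q)}
=1-(1-q)(1-t)\,\frac{\sum_\mu\xi^{|\mu|}B_\mu\,\chi_\mu^{m+1}/w_\mu}{\sum_\mu\xi^{|\mu|}\chi_\mu^{m+1}/w_\mu}.
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Back to three sets of variables}\label{sec:three}

The generators of $M_n^{(m)}$ record the relative order of $n$ positive real numbers $z_1,\dots,z_n$. For $f\in\cA^{m-1}\subseteq S[z_1,\dots,z_n]$, define
$$
\cI(f)=\sum_{\sigma\in\Sn_n}\Big(\int_{0<z_{\sigma(1)}<\cdots<z_{\sigma(n)}}f\,e^{-z_1-\cdots-z_n}\,dz\Big)[\sigma].
$$
This is an $S$-linear and $\GL_2\times\Sn_n$-equivariant map from $\sgn^{m-1}\otimes\,\cA^{m-1}$ to $M_n^{(m)}$. Let $\cN$ be its kernel. Let $\cN_0$ be the space spanned by the leading forms of the elements of $\cN$, for the total degree in the $z_i$. It is homogeneous in each of the three sets of variables.

\begin{Proposition}\label{prop:sandwich}
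We have $\fn\cA^{m-1}\subseteq\cN_0\subseteq\cK$.
\end{Proposition}

The proof uses an integration by parts. Multiplication by a power sum appears in it as the leading term of the action of a vector field, much as in the work of Feigin and Fuchs~\cite{FF}.

\begin{Lemma}\label{lem:parts}
Let $\phi\in\cs[x,y,z]$ vanish at the origin, and put $\phi_i=\phi(x_i,y_i,z_i)$. For $f\in\cA^{m-1}$,
$$
\cI\Big(\sum_i\phi_if\Big)=\cI\Big(\sum_i\partial_{z_i}(\phi_if)\Big).
$$
\end{Lemma}

\begin{proof}
An $\Sn_n$-invariant derivation preserves the alternating polynomials, and hence $\cA^{m-1}$. So both sides are defined. Their difference is obtained by integrating the divergence $\sum_i\partial_{z_i}(\phi_ife^{-z_1-\cdots-z_n})$ over each cone, and is thus a sum of integrals over facets.

On the facet $z_{\sigma(1)}=0$, the integrand is a multiple of $\phi(x_{\sigma(1)},y_{\sigma(1)},0)$. This facet contributes an element of $\fp_{\sigma(1)}[\sigma]$, which is zero.

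Now let $i=\sigma(r)$ and $j=\sigma(r+1)$. The facet $z_i=z_j$ is shared by the cones of $\sigma$ and $\sigma s_r$, with opposite orientations. The integrand on it is a multiple of $(\phi_i-\phi_j)f$. When $z_i=z_j$, the difference $\phi_i-\phi_j$ and all alternating polynomials have their coefficients in $\fp_{i,j}$. So this facet contributes an element of $\fp_{i,j}^{\,m}([\sigma]-[\sigma s_r])$, which is zero as well.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:sandwich}}]
In Lemma~\ref{lem:parts}, take for $\phi$ a monomial, and take $f$ homogeneous in the $z_i$. We obtain an element of $\cN$ with leading form $\sum_i\phi_if$. The power sums $\sum_i\phi_i$ generate $\fn$, by Weyl's theorem. This proves the first inclusion.

For the second, we begin with polynomials in $x_1,\dots,x_n$ alone. Let
$$
\mathfrak a=\Big\{g\in\cs[x_1,\dots,x_n]:\ \Delta^{m-1}g\sum_\sigma[\sigma]=0\Big\}=\{g:\Delta^{m-1}g\in\cN\}.
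$$
This ideal contains $\fn_1$, by Lemma~\ref{lem:parts}. We claim that $\mathfrak a=\fn_1$. The socle of $\cs[x_1,\dots,x_n]/\fn_1$ is spanned by $\Delta$, so it suffices to prove that $\Delta\notin\mathfrak a$.

For $g\in S$, set all $y_i$ to zero, expand $g/\Delta^m$ as a Laurent series in the domain $|x_{\sigma(1)}|<\cdots<|x_{\sigma(n)}|$, and let $\lambda(g[\sigma])$ be the constant term. This expansion has no negative power of $x_{\sigma(1)}$. If $g$ is a multiple of $(x_{\sigma(r)}-x_{\sigma(r+1)})^m$, the expansion is the same for $\sigma$ and $\sigma s_r$. Hence $\lambda$ respects~\eqref{relations}, and defines a linear form on $M_n^{(m)}$. As $\lambda(\Delta^m\sum_\sigma[\sigma])=n!$, the claim is proved.

Next, let $j\ge1$. The derivation $\sum_ix_i^j\partial_{y_i}$ preserves the ideals $\fp_i$ and $\fp_{i,i'}$. So it acts on $M_n^{(m)}$, and it commutes with $\cI$. Lemma~\ref{lem:parts} also gives
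$$
\cI\Big(\sum_ix_i^j\partial_{z_i}f\Big)=\Big(\sum_ix_i^j\Big)\cI(f).
$$
Thus both derivations preserve $\cN$. Being homogeneous in the $z_i$, they preserve $\cN_0$.

Let $f\in\cN_0$, and consider a curve of the form $\gamma(s)=(s,\gamma_2(s),\gamma_3(s))$. Our derivations commute and are locally nilpotent. Exponentiating them, we see that $f$ remains in $\cN_0$ after the substitution $y_i\mapsto y_i+\gamma_2(x_i)$, $z_i\mapsto z_i+\gamma_3(x_i)$. The component of degree $0$ in the $y_i$ and $z_i$ of the result is $\gamma^*f$. It lies in $\cN_0$, and hence in $\cN$ since it does not involve the $z_i$. It is divisible by $\Delta^{m-1}$, because $\gamma^*$ sends alternating polynomials to multiples of $\Delta$. By the claim,
\begin{equation}\label{curve}
\gamma^*f\in\Delta^{m-1}\fn_1 .
\end{equation}

It remains to pass to arbitrary curves. As $\fn_1$ contains all monomials of large degree, \eqref{curve} is a closed condition on a finite jet of $\gamma$. It is preserved when $\gamma$ is composed on the right with a polynomial vanishing at $0$. Every jet whose first coordinate has a non-zero derivative at $0$ is obtained in this way from a curve of the above form, and such jets are dense. So~\eqref{curve} holds for all curves, and $f\in\cK$.
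\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:three}}]
Filter the image of $\cI$ by the degree in the $z_i$. The associated graded representation is $\sgn^{m-1}\otimes\,\cA^{m-1}/\cN_0$. By Proposition~\ref{prop:sandwich}, it surjects onto the curvilinear quotient. The first statement follows by complete reducibility.

Now let $m=1$, and equip $R$ with the pairing $\langle f,g\rangle=(f(\partial)g)(0)$. The space $\cK$ is a homogeneous ideal. It is stable under the derivations $\sum_i\eta_i^j\partial_{\xi_i}$, for $\xi,\eta\in\{x,y,z\}$ and $j\ge1$. To see this, add $\varepsilon\gamma_\eta^j$ to the coordinate $\gamma_\xi$ of a curve, and differentiate~\eqref{curve} at $\varepsilon=0$. Hence $\cK^\perp$ is closed under partial derivatives and polarization operators. It contains $\Delta$, as one sees by taking $\gamma(s)=(s,0,0)$. Therefore $\mathcal V_n\subseteq\cK^\perp$. Finally, $\cK^\perp$ has the same graded character as $R/\cK$.
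\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}

\noindent{\bf The original conjecture.} By Theorem~\ref{thm:module}, the conjecture of Bergeron and Pr\'eville-Ratelle holds for given $m$ and $n$ if and only if $\DR_{3,n}^{(m)}$ and $M_n^{(m)}$ are isomorphic representations of $\GL_2\times\Sn_n$. This is the case whenever $\cI$ is surjective and $\cN_0=\fn\cA^{m-1}$. We claim neither property, and the pathologies found in~\cite{Ercan} call for caution when $n$ is large. Theorems~\ref{thm:main} and~\ref{thm:module} do not depend on this question. We also do not know whether the action of $\GL_2$ on $M_n^{(m)}$ extends to $\GL_3$.

\medskip
\noindent{\bf Why two sets of variables?} The series $\nabla^mE$ counts polynomials that vanish when two points of the plane collide. It resembles the partition function of a gas of mutually excluding particles, and~\eqref{total} resembles the probability that the origin is vacant. Brydges and Imbrie showed that the expansion of such a gas counts branched polymers in two more real dimensions~\cite{BI}. This is only an analogy, but it suggested the module $M_n^{(m)}$, and it fits the appearance of a third complex coordinate.

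\medskip
\noindent{\bf A combinatorial proof?} Our proof of the symmetry between dist and dinv is algebraic. It would be interesting to have a direct explanation, as well as a basis of $M_n^{(m)}$ indexed by labelled intervals.

\end{document}
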